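# A sharp length bound for coextremal rays, and a cone theorem without small modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Choi–Gongyo cone theorem for curves movable in codimension $l$ in two ways. For all klt pairs, we bound the lengths of integral generators of the coextremal rays of $(X,\Delta+H)$, with $H$ ample, by an explicit formula with an optimal constant. For smooth varieties, we show that these rays are spanned by curves on $X$ itself. This answers a question of Debarre and Lazarsfeld for Fano manifolds. We also settle the discreteness question of Choi and Gongyo for klt threefolds and smooth fourfolds, and disprove its dlt analogue.

## 1. Introduction

We work over $\mathbb C$. Throughout, $X$ is a normal $\mathbb Q$-factorial projective variety of dimension $d$, and
$$0\le l\le d-1,\qquad k=d-l.$$

An irreducible curve *moves in codimension $l$* if it belongs to a family sweeping out a subvariety of dimension at least $k$. Such curves generate a closed cone $\overline{\mathrm{NM}}^l(X)$. One obtains the cone $\overline{\mathrm{bNM}}^l(X)$ by also allowing curves on small $\mathbb Q$-factorial modifications of $X$ that sweep out the birational transform of such a subvariety.

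Let $\mathcal A_k\subset N^1(X)$ be the closure of $\{D:\dim \mathbf B_+(D)<k\}$. Equivalently, $\mathcal A_k=\{D:\dim\mathbf B_-(D)<k\}$. We have
$$\overline{\mathrm{NM}}^l(X)\subset\overline{\mathrm{bNM}}^l(X)\subset\mathcal A_k^\vee\subset\overline{\mathrm{NE}}(X).\tag{1}$$
For a pair $(X,\Delta)$, put
$$\overline{\mathrm{NE}}^l(X,\Delta)=\overline{\mathrm{NE}}(X)_{K_X+\Delta\ge0}+\overline{\mathrm{bNM}}^l(X).$$
Let $\Sigma^l(X,\Delta)$ be the set of $(K_X+\Delta)$-negative extremal rays of this cone. For klt pairs, Choi [C, Theorem 4.3] proved that
$$\overline{\mathrm{NE}}^l(X,\Delta)=\overline{\mathrm{NE}}(X)_{K_X+\Delta\ge0}+\mathcal A_k^\vee.\tag{2}$$

### Previous results

The core of the cone theorem of Choi and Gongyo [CG, Theorem 1.3] is the following. If $(X,\Delta)$ is klt and $H$ is ample, then $\Sigma^l(X,\Delta+H)$ is finite. Each of its rays is spanned by the numerical pull-back of a rational curve on a birational model. The theorem gives no bound for these rays, and does not say that they contain curves of $X$. Choi and Gongyo also ask:

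> **(Q)** For $A$ ample, does $\Sigma^l(X,\Delta)$ contain only finitely many $(K_X+\Delta+A)$-negative rays?

The best related results known to me are these.

* For $l=d-1$, (Q) is the Cone Theorem. For $l=0$ and klt pairs, it follows from Birkar's boundedness of Fano varieties [Ar, Bi, Da]. For $l=0$ and dlt pairs, Lehmann [Le] proved a cone theorem, and Wu [W] recently proved an exact formula in terms of rational curves.
* Han, Qi and Zhuang [HQZ] bound Cartier indices along any minimal model program (MMP) with big boundary. Their explicit bounds are of factorial size. Hashizume [Ha] deduces that only finitely many extremal rays and models occur in such programs.
* Debarre and Lazarsfeld asked whether $\mathcal A_k^\vee=\overline{\mathrm{NM}}^l(X)$. Payne [P] gave a toric counterexample, which is the reason for introducing small modifications. The equality is known for some special Mori dream spaces [BDPS].

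### New results

Let $A$ be an ample Cartier divisor and put $h_j=h^0(X,jA)$. A *$j$-basis type divisor* is a divisor $\frac1{jh_j}\sum_i\operatorname{div}(s_i)$, where $(s_i)$ is a basis of $H^0(X,jA)$. Let $\delta_j$ be the infimum of the log canonical thresholds of these divisors with respect to a klt pair $(X,\Delta)$. The stability threshold of [FO, BJ] is
$$\delta(X,\Delta;A)=\liminf_j\delta_j>0.$$

**Theorem A.** *Let $(X,\Delta)$ be klt, $A$ an ample Cartier divisor, $0<\varepsilon\le\delta(X,\Delta;A)$, and $N$ a nef $\mathbb R$-divisor. Put $H=\varepsilon A+N$. For every $l$, each ray of $\Sigma^l(X,\Delta+H)$ is spanned by a class $\alpha$ that has integer degree on every Weil divisor and satisfies*
$$0<\varepsilon A\cdot\alpha<-(K_X+\Delta+N)\cdot\alpha\le\frac{(d+1)^{d+1}}{\varepsilon^dA^d}.$$
*In particular, $\#\Sigma^l(X,\Delta+\varepsilon A)=O(\varepsilon^{-(d+1)\rho(X)})$ as $\varepsilon\to0$.*

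Every ample $\mathbb R$-divisor $H$ has this form, so Theorem A makes the finiteness in [CG] effective. Its proof does not use that finiteness.

The constant $(d+1)^{d+1}$ is optimal for every $d$ and $l$. Indeed, on $\mathbb P^d$ we have $\delta(\mathcal O(1))=d+1$, and the bound tends to the length $d+1$ of a line as $\varepsilon\to d+1$. For $l=0$ and $l=d-1$, length bounds independent of $\varepsilon$ are known, so the main interest is in the intermediate cases.

**Theorem B.** *Let $(X,\Delta)$ be klt, and assume:*

$(*_l)$ *every divisor over $X$ whose centre has codimension at least $l+1$ has log discrepancy at least $l+1$.*

*Then*
$$\overline{\mathrm{NE}}^l(X,\Delta)=\overline{\mathrm{NE}}(X)_{K_X+\Delta\ge0}+\overline{\mathrm{NM}}^l(X).$$
*Moreover, for $H$ ample, each ray of $\Sigma^l(X,\Delta+H)$ is spanned by an irreducible curve on $X$ that moves in codimension $l$.*

When $\Delta=0$, condition $(*_l)$ holds for every $l$ if $X$ is smooth, and for $l=1$ if $X$ is Gorenstein terminal. Some hypothesis is necessary, by Payne's example, since projective toric varieties are log Fano. For $l\ge3$ the proof uses Landi's recent theorem [La] on minimal log discrepancies.

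**Corollary.** *Let $X$ be smooth and $1\le k\le d$.*

1. *Let $N$ be a nef $\mathbb R$-divisor. Then $\dim\mathbf B_-(K_X+N)\ge k$ if and only if some family of $(K_X+N)$-negative irreducible curves sweeps out a subvariety of dimension at least $k$.*
2. *If $X$ is Fano, then $\mathcal A_k^\vee=\overline{\mathrm{NM}}^{d-k}(X)$. This cone is generated by finitely many curves that move in codimension $d-k$.*

**Theorem C.**

1. *(Q) has a positive answer for every $l$ if $(X,\Delta)$ is a klt threefold pair, or if $X$ is a smooth fourfold and $\Delta=0$.*
2. *For every $d\ge3$ there is a log smooth dlt pair of dimension $d$ for which (Q) has a negative answer for every $0\le l\le d-2$.*

Part 1 is a short consequence of Lemma 2.1 and results of [HLZ] and [Ka]. I do not settle (Q) for general klt pairs of dimension at least four.

## 2. Walls

This section follows the method of [Ar, Le, C]. Let $(X,\Delta)$ be klt and write $K=K_X+\Delta$. A prime denotes push-forward to a model $X'$. For a contraction $f$, let $\operatorname{Exc}(f)$ be the union of the curves it contracts.

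Consider a finite, possibly empty, sequence of steps of a $K$-MMP,
$$\varphi:X=X_0\dashrightarrow\cdots\dashrightarrow X_n=X',$$
with extremal contractions $f_i$ on $X_i$. Put $U_0=X$, and let $U_{i+1}\subset U_i$ consist of the points whose image in $X_i$ is not in $\operatorname{Exc}(f_i)$. Then $\varphi$ maps $U=U_n$ isomorphically onto an open set $U'\subset X'$.

A *$k$-wall* of $(X,\Delta)$ consists of such a $\varphi$ and the contraction $f:X'\to Z$ of a $K'$-negative extremal ray $R'$, such that:

* $\dim(X\setminus U)<k$;
* some irreducible component $V'$ of $\operatorname{Exc}(f)$ meets $U'$ and has dimension at least $k$.

Its *wall ray* is the numerical pull-back $\varphi^*R'\subset N_1(X)$, where $\varphi^*$ is dual to $\varphi_*:N^1(X)\to N^1(X')$.

**Lemma 2.1.**

1. *Every wall ray lies in $\mathcal A_k^\vee$.*
2. *If $G$ is ample and $K+G\notin\mathcal A_k$, then some wall ray is $(K+G)$-negative.*
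3. *The cone $\overline{\mathrm{NE}}^l(X,\Delta)$ is the closed cone generated by $\overline{\mathrm{NE}}(X)_{K\ge0}$ and the wall rays. Every ray of $\Sigma^l(X,\Delta)$ is a limit of wall rays.*

*Proof.* (1) Let $V\subset X$ be the birational transform of $V'$. If $\dim\mathbf B_+(D)<k$, then $D$ is numerically equivalent to an effective divisor whose support does not contain $V$. Its push-forward does not contain $V'$, which is covered by curves in $R'$. Hence $D'\cdot R'\ge0$.

(2) Run the $(K+G)$-MMP with scaling of a large multiple of $G$. It terminates by [BCHM]. Each ray that occurs is $(K+G)$-negative and is $(K+tG)$-trivial for some $t>1$. It is therefore $K$-negative.

If the program ends with a minimal model $X_n$, then the push-forward of $K+G$ is semiample. So $\mathbf B_-(K+G)\subset X\setminus U_n$, and $\dim(X\setminus U_n)\ge k$. If it ends with a Mori fibre space $f_n$, put $U_{n+1}=\emptyset$.

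In both cases there is a first index $i$ with $\dim(X\setminus U_{i+1})\ge k$. The map $X\dashrightarrow X_i$ and the contraction $f_i$ form the required wall.

(3) Let $\mathcal C$ be the closed cone in the statement. By part 1 and (2), it is contained in $\overline{\mathrm{NE}}^l(X,\Delta)$. Suppose the inclusion is strict. Then some $D$ is positive on $\mathcal C\setminus\{0\}$ and negative somewhere on $\mathcal A_k^\vee$. Thus $D\notin\mathcal A_k$.

The half-line $\{D-sK:s\ge0\}$ meets the ample cone. Otherwise separation would give $0\ne\gamma\in\overline{\mathrm{NE}}(X)$ with $K\cdot\gamma\ge0$ and $D\cdot\gamma\le0$. As $D$ is not ample, after rescaling we have $D=K+G$ with $G$ ample. This contradicts part 2.

Finally, take a compact slice of the cone. The extreme points of the closed convex hull of a bounded set lie in the closure of that set, which gives the last assertion. ∎

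## 3. The length bound

Weil divisors modulo numerical equivalence on a $\mathbb Q$-factorial projective variety form a finitely generated group, since it is a quotient of the Néron–Severi group of a resolution. A ray spanned by a curve therefore contains a unique *primitive class*, meaning a class whose degrees on Weil divisors form the group $\mathbb Z$.

**Proposition 3.1.** *Keep the hypotheses of Theorem A. Let $\varphi:X\dashrightarrow X'$ be a finite sequence of steps of a $(K_X+\Delta+H)$-MMP. Let $f:X'\to Z$ contract a $(K_{X'}+\Delta'+H')$-negative extremal ray with primitive class $\alpha'$. Then*
$$a:=-(K_{X'}+\Delta'+N')\cdot\alpha'\le\frac{(d+1)^{d+1}}{\varepsilon^dA^d}.$$

The inequality is modelled on the Bishop obstruction of [GMSY]. The idea of transporting log canonical thresholds along the MMP comes from [HQZ]. Specialization from smooth points is used in a similar way in [LX].

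### A graded ring

Choose a Weil divisor $L$ on $X'$ with $L\cdot\alpha'=1$. It is $f$-ample. Choose a contracted curve $C$ and an affine neighbourhood $Z^\circ$ of $z=f(C)$. Put $X^\circ=f^{-1}(Z^\circ)$ and
$$\mathcal R=\bigoplus_{j\in\mathbb Z}H^0(X^\circ,jL)\,t^j,\qquad Y=\operatorname{Spec}\mathcal R.$$
Since $X^\circ$ is log Fano over $Z^\circ$, the ring $\mathcal R$ is finitely generated [BCHM, Corollary 1.3.2]. Since $L$ is ample on $X^\circ$, we have $\mathcal R_j\ne0$ for all $j\gg0$, and the fraction field of $\mathcal R$ is $\mathbb C(X)(t)$. Thus $\dim Y=d+1$. For $0\ne g\in\mathcal R_j$, write $D_g\sim jL$ for the corresponding effective divisor on $X^\circ$.

For each prime divisor $P\subset X^\circ$, define a valuation by
$$v_P\Big(\sum g_jt^j\Big)=\min_j\big(\operatorname{ord}_Pg_j+j\operatorname{mult}_PL\big).$$
Then $\mathcal R=\mathbb C(X)[t^{\pm1}]\cap\bigcap_P\{v_P\ge0\}$. Hence $Y$ is normal. Moreover, every prime divisor of $Y$ is given either by some $v_P$ or by a prime of $\mathbb C(X)[t^{\pm1}]$ [M, Theorem 12.3].

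If $g$ has negative degree, then $D_g$ contains $C$. So $\mathcal R_j\mathcal R_{-j}\subset\mathfrak m_z$ for $j\ne0$, and $\mathfrak m_z\oplus\bigoplus_{j\ne0}\mathcal R_j$ is a maximal ideal. It defines a point $o\in Y$ fixed by $\mathbb G_m$.

Let $\mu_1\le\mu_2\le\cdots$ be the degrees of all monomials in $d+1$ variables, listed with multiplicity. Then
$$\sum_{i=1}^n\mu_i\sim\frac{d+1}{d+2}\,n\,\big((d+1)!\,n\big)^{1/(d+1)}\qquad(n\to\infty).\tag{3}$$

**Lemma 3.2.** *Every graded subspace $W\subset\mathcal R$ of finite dimension $n$ has a homogeneous basis $g_1,\dots,g_n$ with the following property. Let $c>0$ be rational, and let $\Gamma\ge c\sum D_{g_i}$ be a $\mathbb Q$-divisor such that $(X^\circ,\Gamma)$ is klt and $-(K_{X^\circ}+\Gamma)$ is $f$-ample. Then*
$$c\sum_{i=1}^n\mu_i\le d+1.$$

*Proof.* **Choice of basis.** Let $\mathrm{Fl}$ be the variety of complete flags $W=F^1\supset\dots\supset F^n\ne0$. Define
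$$\Xi^\circ=\{(y,F)\in Y_{\rm sm}\times\mathrm{Fl}:\ \operatorname{mult}_yg\ge\mu_i\text{ for all }i\text{ and all }g\in F^i\}.$$
This set is closed in $Y_{\rm sm}\times\mathrm{Fl}$ and is $\mathbb G_m$-invariant. Vanishing to order $\mu_i$ at a smooth point imposes at most $i-1$ conditions, so $\Xi^\circ$ surjects onto $Y_{\rm sm}$.

The closure $\Xi\subset Y\times\mathrm{Fl}$ of $\Xi^\circ$ therefore surjects onto $Y$. Its fibre over $o$ is projective and invariant, so it contains a fixed flag $F$. This flag consists of graded subspaces. Choose homogeneous elements $g_i\in F^i\setminus F^{i+1}$, with $F^{n+1}=0$, and put $g=\prod g_i$.

**A log canonical pair on $Y$.** Let $c$ and $\Gamma$ be as in the statement. After adding a general effective $\mathbb Q$-divisor to $\Gamma$, we may assume that $(X^\circ,\Gamma)$ is klt and $r(K_{X^\circ}+\Gamma)\sim0$ for some $r>0$. Let $\omega$ be a rational $r$-canonical form with divisor $-r\Gamma$. Put
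$$\Omega=\omega\wedge(dt/t)^{\otimes r},\qquad\Gamma_Y=-\tfrac1r\operatorname{div}_Y\Omega.$$

The form $\Omega$ has order $0$ at the primes of $\mathbb C(X)[t^{\pm1}]$. It has order $-r\operatorname{mult}_P\Gamma$ at $v_P$. To see this, replace $t$ by $tx^{-\operatorname{mult}_PL}$, where $x$ is a uniformizer of $P$. This leaves $\Omega$ unchanged and identifies $v_P$ with $P\times\mathbb G_m$. Consequently
$$\Gamma_Y=\Theta+c\operatorname{div}_Yg\quad\text{with }\Theta\ge0,\qquad K_Y+\Gamma_Y\sim_{\mathbb Q}0.$$

Any divisor over $Y$ has a centre on $Z^\circ$, and hence, by properness, on $X^\circ\times\mathbb P^1$. Its log discrepancy for $(Y,\Gamma_Y)$ equals its log discrepancy for
$$\big(X^\circ\times\mathbb P^1,\ \Gamma\times\mathbb P^1+X^\circ\times\{0,\infty\}\big),$$
because both are computed by $\Omega$. The latter pair is lc, so $(Y,\Gamma_Y)$ is lc.

**Deformation to a smooth point.** Choose a smooth pointed curve $(T,0)$ and a morphism $T\to\Xi$, written $\tau\mapsto(y_\tau,F_\tau)$, that sends $0$ to $(o,F)$ and the general point into $\Xi^\circ$. After shrinking $T$, extend each $g_i$ to a section $g_{i,\tau}\in F^i_\tau$. Put $g_\tau=\prod g_{i,\tau}$.

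By inversion of adjunction [Kk], the total space of the family of pairs $(Y,\Theta+c\operatorname{div}g_\tau)$ is lc near $Y\times\{0\}$. For general $\tau$, the pair $(Y,\Theta+c\operatorname{div}g_\tau)$ is therefore lc at the smooth point $y_\tau$. Hence
$$c\sum\mu_i\le c\operatorname{mult}_{y_\tau}g_\tau\le\dim Y=d+1.\qquad∎$$

### Proof of Proposition 3.1

We may assume $a>0$. The negativity of finitely many extremal rays is an open condition, and the desired inequality is a closed condition. So we may decrease $\varepsilon$ slightly, moving the difference into $N$, then decrease $\Delta$ slightly and perturb $N$. We may thus assume that $\Delta$, $N$ and $\varepsilon$ are rational, that $N$ is ample, and that $\varepsilon<\delta_j$ for all $j\ge m_0$.

We have $\varepsilon A'\cdot\alpha'<a$. Choose any rational $\lambda$ with
$$\max\{0,A'\cdot\alpha'\}<\lambda<a/\varepsilon.$$
It suffices to prove
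$$\lambda\,\varepsilon^{d+1}A^d\le(d+1)^{d+1}.\tag{4}$$
The divisor $M=\lambda L-A'$ is $f$-ample. Replacing $(A,\varepsilon,\lambda)$ by $(rA,\varepsilon/r,r\lambda)$ preserves both the hypotheses and (4). So we may assume that $\lambda$ is an integer, and that $M$ is Cartier and base point free on $X^\circ$.

**Auxiliary choices.** Choose nonzero homogeneous elements $u_1,\dots,u_\lambda\in\mathcal R$ of consecutive positive degrees, and put $S=\sum D_{u_i}$. Choose a general effective $H_0\sim_{\mathbb Q}H$. Then $(X',\Delta'+H_0')$ is klt. Fix a small rational $\eta>0$ such that $\Gamma_1=\Delta'+H_0'+\eta S$ is a klt boundary on $X^\circ$ and
$$\varepsilon\lambda+\eta\sum\deg u_i<a.\tag{5}$$
For each $j\ge m_0$, choose a general $w_j\in H^0(X^\circ,jM)$ with divisor $M_j$. Then $(X^\circ,\Gamma_1+\frac12M_j)$ is klt.

**The graded subspace.** Since $A'+M=\lambda L$, for $m\ge m_0$ we can define
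$$W=\bigoplus_{i=1}^{\lambda}\ \bigoplus_{j=m_0}^m u_i\,w_j\,H^0(X,jA)\,t^{j\lambda}\subset\mathcal R.$$
The summands have distinct degrees. Put $n=\dim W=\lambda\sum h_j$ and $b=\lambda\sum jh_j$. As $m\to\infty$,
$$n\sim\frac{\lambda A^d\,m^{d+1}}{(d+1)!},\qquad b\sim\frac{d+1}{d+2}\,mn.$$
Together with (3), this gives
$$\frac nb\to0,\qquad\frac1b\sum_{i=1}^n\mu_i\to(\lambda A^d)^{1/(d+1)}.\tag{6}$$

Let $g_1,\dots,g_n$ be the basis given by Lemma 3.2. Being homogeneous, it is a union of bases of the summands. Therefore
$$\frac1b\sum D_{g_i}=B'+\overline M+\frac{n}{\lambda b}S,\qquad\text{where }\ \overline M=\frac\lambda b\sum_jh_jM_j\sim_{\mathbb Q}M.$$
Here $B\sim_{\mathbb Q}A$ is a convex combination of $j$-basis type divisors on $X$ with $j\ge m_0$.

**The boundary.** The pair $(X,\Delta+\varepsilon B)$ is klt. So is $(X,\Delta+\varepsilon B+N_1)$ for a general effective $N_1\sim_{\mathbb Q}N$. The map $\varphi$ is a sequence of MMP steps for this last pair. Hence $(X',\Delta'+\varepsilon B'+N_1')$ is klt.

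Fix a rational $\theta\in(0,1)$, and put
$$\Gamma=(1-\theta)\big(\Delta'+\varepsilon B'+N_1'\big)+\theta\Big(\Gamma_1+\frac{(1-\theta)\varepsilon}{\theta}\,\overline M\Big),\qquad c=\frac{(1-\theta)\varepsilon}{b}.$$
We check the hypotheses of Lemma 3.2 for $m\gg0$.

* The weights of the $M_j$ in $\overline M$ sum to $n/b$, which tends to $0$. So the second bracket is a convex combination of $\Gamma_1$ and the divisors $\Gamma_1+\frac12M_j$. Thus $(X^\circ,\Gamma)$ is klt.
* We have $\Gamma\ge c\sum D_{g_i}$ as soon as $\varepsilon n/(\lambda b)\le\theta\eta$.
* The divisor $-(K_{X^\circ}+\Gamma)$ is $f$-ample, because by (5)
$$(K_{X^\circ}+\Gamma)\cdot\alpha'=-a+\varepsilon A'\cdot\alpha'+(1-\theta)\varepsilon M\cdot\alpha'+\theta\eta\sum\deg u_i<0.$$

Lemma 3.2 and (6) now give $(1-\theta)\,\varepsilon\,(\lambda A^d)^{1/(d+1)}\le d+1$. Letting $\theta\to0$ proves (4). ∎

### Proof of Theorem A

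Represent $H$ by an effective divisor such that $(X,\Delta+H)$ is klt. For a $k$-wall of this pair, let $\alpha$ be the numerical pull-back of the primitive class $\alpha'$.

The class $\alpha$ has integer degree on Weil divisors. By Lemma 2.1(1), it is a nonzero element of $\overline{\mathrm{NE}}(X)$, so $A\cdot\alpha>0$. The second inequality in the theorem says that $\alpha$ is $(K_X+\Delta+H)$-negative. The third is Proposition 3.1.

All these classes are thus lattice points of the compact set
$$\Big\{\gamma\in\overline{\mathrm{NE}}(X):A\cdot\gamma\le\frac{(d+1)^{d+1}}{\varepsilon^{d+1}A^d}\Big\}.$$
This set contains $O(\varepsilon^{-(d+1)\rho(X)})$ lattice points. In particular there are finitely many wall rays. By Lemma 2.1(3), every ray of $\Sigma^l(X,\Delta+H)$ is one of them. ∎

## 4. Removing the small modifications

We use the following case of Shokurov's boundedness conjecture.

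**Theorem (Landi [La]).** *Let $W$ be a $\mathbb Q$-Gorenstein klt variety, and let $P\subset W$ be an irreducible closed subvariety of codimension $p\ge1$. Then some divisor over $W$ with centre $P$ has log discrepancy at most $p$.*

For a closed point $x$, this is the inequality $\operatorname{mld}_x(W)\le\dim W$. The general case follows from the equality $\operatorname{mld}_x=\operatorname{mld}_{\eta_P}+\dim P$ for general $x\in P$ [Am]. We need only $p=l+1$. For $p\le3$, the statement already follows from [Am] after cutting by general hyperplanes.

**Lemma 4.1.** *Assume $(*_l)$, and let $H$ be zero or ample. For every $k$-wall of $(X,\Delta+H)$ we have $\dim(X'\setminus U')\le k-2$. The wall ray is spanned by an irreducible curve on $X$ that moves in codimension $l$.*

*Proof.* Write $a(E;\cdot)$ for log discrepancies. Suppose that $X'\setminus U'$ contains an irreducible subvariety $P$ of dimension $k-1$, that is, of codimension $l+1$. Choose a divisor $E$ with centre $P$ and $a(E;X',0)\le l+1$.

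The centre of $E$ on $X$ lies in $X\setminus U$, so it has codimension at least $l+1$. Choose the effective representative of $H$ so that $(X,\Delta+H)$ is klt and $H$ does not contain this centre.

At some step of $\varphi$, the centre of $E$ lies in the exceptional locus. By [KM, Lemma 3.38], the log discrepancy of $E$ increases strictly at that step, and it never decreases. Therefore
$$l+1\le a(E;X,\Delta)=a(E;X,\Delta+H)<a(E;X',\Delta'+H')\le a(E;X',0)\le l+1.$$
This contradiction proves the first assertion.

Let $e\ge1$ be the dimension of a general fibre of $V'\to f(V')$. The set $V'\setminus U'$ has codimension at least two in $V'$. So it meets a general fibre in dimension at most $e-2$.

Cut general fibres by $e-1$ general hyperplanes and take irreducible components. This gives a family of complete irreducible curves that lie in $U'$, are contracted by $f$, and sweep out $V'$. Via $U'\cong U$, they are curves on $X$ sweeping out a subvariety of dimension at least $k$. For such a curve $C$ we have $D\cdot C=D'\cdot\varphi(C)$ for every divisor $D$. So $C$ spans the wall ray. ∎

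**Proof of Theorem B.** By Lemma 4.1 with $H=0$, all wall rays of $(X,\Delta)$ lie in $\overline{\mathrm{NM}}^l(X)$. The sum of two closed subcones of the pointed cone $\overline{\mathrm{NE}}(X)$ is closed. So Lemma 2.1(3) and the inclusions (1) give the equality of cones.

For $H$ ample, the proof of Theorem A shows that every ray of $\Sigma^l(X,\Delta+H)$ is a wall ray. Lemma 4.1 applies to it. ∎

**Proof of the Corollary.** (1) If such a family exists, then $K_X+N\notin\mathcal A_k$ by the inclusions (1). Conversely, suppose $K_X+N\notin\mathcal A_k$. Then $K_X+N+G\notin\mathcal A_k$ for a small ample $G$. Lemma 2.1(2) and Lemma 4.1 give a curve $C$ that moves in codimension $d-k$ and satisfies $(K_X+N+G)\cdot C<0$. Hence $(K_X+N)\cdot C<0$.

(2) Choose an ample $H$ with $-(K_X+H)$ ample. By equation (2), $\overline{\mathrm{NE}}^l(X,H)=\mathcal A_k^\vee$, and all its extremal rays belong to $\Sigma^l(X,H)$. Apply Theorems A and B. ∎

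## 5. The discreteness question

### Proof of Theorem C(1)

Suppose that there is an integer $r>0$ such that, for every $k$-wall of $(X,\Delta)$, the $r$-th multiple of every Weil divisor on $X'$ is Cartier.

By the Cone Theorem, $R'$ contains a curve $C'$ with $-(K_{X'}+\Delta')\cdot C'\le2d$. Its numerical pull-back $\gamma$ lies in $\overline{\mathrm{NE}}(X)$, and $r\gamma$ is integral. If $(K_X+\Delta+A)\cdot\gamma<0$, then $A\cdot\gamma<2d$. So only finitely many wall rays are $(K_X+\Delta+A)$-negative, and Lemma 2.1(3) gives (Q).

For a fixed klt threefold pair, [HLZ, Corollary 2.12] bounds the Cartier index of every $\mathbb Q$-Cartier Weil divisor along every MMP. Hence such an $r$ exists.

Now let $X$ be a smooth fourfold and $\Delta=0$. If $l\ge1$, the map $\varphi$ of a wall consists of flips. A flip of a smooth fourfold is smooth [Ka], so $r=1$ works. The case $l=0$ is known, as recalled in Section 1. ∎

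### Proof of Theorem C(2)

We use a split projective bundle, as in Cutkosky's example recalled in [Le].

Let $S$ be the blow-up of $\mathbb P^2$ at nine very general points. By [N], it has infinitely many $(-1)$-curves, and infinitely many ways of contracting nine disjoint $(-1)$-curves to obtain $\mathbb P^2$. Let $L$ be an ample divisor on $S$, put $n=d-2$, and let
$$\pi:X=\mathbb P_S(\mathcal O\oplus L\oplus\dots\oplus L^{n})\to S$$
be the bundle of quotient lines. Its tautological class $\xi$ is nef. We omit $\pi^*$ from the notation.

The coordinate hyperplanes are $D_i\sim\xi-iL$ for $0\le i\le n$. Put
$$\Delta=D_1+\dots+D_n,\qquad A=\tfrac12(\xi+L).$$
The pair $(X,\Delta)$ is log smooth and dlt, $A$ is ample, and $K_X+\Delta\sim K_S-\xi$.

For a smooth rational curve $c\subset S$, let $c^{(j)}$ be its lift to the section defined by the quotient $L^j$. Then $\xi\cdot c^{(j)}=jL\cdot c$. The deformations of $c^{(j)}$ sweep out the $(j+1)$-dimensional variety $\mathbb P_c(\bigoplus_{i\le j}L^i)$, because each $L^{j-i}|_c$ is globally generated.

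Choose $j$, $c$ and a class $P\in N^1(S)$ as follows.

* If $1\le l\le d-2$, take $j=k-1$. Let $c$ be any $(-1)$-curve, and let $P$ be the pull-back of an ample class under the contraction of $c$.
* If $l=0$, take $j=n$. Choose any contraction $S\to\mathbb P^2$ of disjoint $(-1)$-curves $e_1,\dots,e_9$. Let $c$ be the preimage of a general line, and let $P=\sum p_ie_i$ with each $p_i$ slightly less than $1$.

In both cases $j\ge1$ and $c^{(j)}\in\overline{\mathrm{NM}}^l(X)$. The class $P$ ranges over a nonempty open subset of $c^\perp$, and $P-sK_S$ is ample for some $s>0$.

For small $a>0$, put $D=a(\xi-jL)+P$. These classes span the hyperplane $(c^{(j)})^\perp$. We claim that they are nonnegative on $\overline{\mathrm{NE}}^l(X,\Delta)$.

First, the class
$$D-s(K_X+\Delta)=(a+s)\xi+(P-sK_S-ajL)$$
is nef. So $D$ is nonnegative on $\overline{\mathrm{NE}}(X)_{K_X+\Delta\ge0}$.

By the inclusions (1), it remains to show that $D\in\mathcal A_k$. For $l=0$, the class $D\equiv aD_n+P$ is effective. For $l\ge1$ and each $i\ge j$, we have
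$$D\equiv aD_i+\big(P+a(i-j)L\big),$$
and the second summand is nef. We also have $D=a\xi+(P-ajL)$. Here $P-ajL$ is big on $S$, so it is numerically equivalent to an effective divisor $G$. Hence
$$\mathbf B_-(D)\subset\pi^{-1}(\operatorname{Supp}G)\cap\bigcap_{i\ge j}D_i.$$
The right side has dimension at most $j=k-1$. This proves the claim.

If $c^{(j)}$ is a sum of two classes in $\overline{\mathrm{NE}}^l(X,\Delta)$, then all the classes $D$ vanish on both, so both are proportional to $c^{(j)}$. Thus $c^{(j)}$ spans an extremal ray. Moreover,
$$(K_X+\Delta+A)\cdot c^{(j)}=K_S\cdot c-\tfrac{j-1}2\,L\cdot c<0.$$
The infinitely many possible classes of $c$ span distinct rays, and so do their lifts. Thus (Q) fails for every $0\le l\le d-2$. ∎
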